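\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\sv}{\mathsf v}
\newcommand{\sfc}{\mathsf c}
\newcommand{\se}{\mathsf e}
\newcommand{\stab}{\mathscr S}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Trc}{\mathrm{Trc}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\J}{\mathrm J}
\newcommand{\eps}{\varepsilon}
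\newcommand{\teta}{\vartheta}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\dd}{\,\mathrm d}

\title[From $\VE$ to $\BV$ solutions without a chain rule]{From Visco-Energetic to Balanced Viscosity solutions without a chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rossi and Savar\'e proved that Visco-Energetic solutions of a metric rate-independent system converge to a Balanced Viscosity solution when the weight of the quadratic viscous correction blows up. They assumed that the energy has a lower semicontinuous slope and satisfies a chain rule. We describe the limit when the chain rule is dropped. If the energy is continuous on stable states, an exact energy balance still holds, and it differs from the Balanced Viscosity one only by an explicit defect at the jumps. For continuous energies with lower semicontinuous slope, the defect vanishes if the slope is finite outside a countable set. Every uncountable compact null subset of an interval supports a counterexample.

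Our convergence theorem contains that of Rossi and Savar\'e. It also allows for an asymmetric, extended-valued dissipation, a second distance for the viscosity, nonconvex viscous corrections, and slopes that are not lower semicontinuous.
\end{abstract}

\maketitle

\section{Introduction}

A rate-independent system on a state space $X$ is specified by
\begin{itemize}
\item[-] an energy $\cE:[0,T]\times X\to\R$, whose time dependence describes the loading;
\item[-] a dissipation distance $\sd$, measuring the energy lost in passing from one state to another.
\end{itemize}
If $X$ is a Banach space and $\sd(x,y)=\Psi(y-x)$, with $\Psi$ convex and positively $1$-homogeneous, the evolution formally obeys
\[
\partial\Psi(u'(t))+\partial_u\cE(t,u(t))\ni0 .
\]
For nonconvex energies solutions jump, and this inclusion does not say when or where; see \cite{MR}. We study the relation between two ways of supplying this information.

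\subsection{Balanced Viscosity and Visco-Energetic solutions}
\emph{Balanced Viscosity} ($\BV$) solutions \cite{MRS09,MRS12,MRS16} arise from vanishing viscosity. In a metric space $(X,\sd)$ they satisfy $|\mathrm D\cE|(t,u(t))\le1$ away from jumps, where $|\mathrm D\cE|$ is the descending slope. They also satisfy an energy balance in which a jump from $x$ to $y$ at time $t$ costs
\begin{equation}\label{v-intro}
\sv(t,x,y)=\inf\Big\{\int_0^1\big(|\mathrm D\cE|(t,\teta)\vee1\big)|\teta'|\dd r:\ \teta(0)=x,\ \teta(1)=y\Big\}.
\end{equation}
\emph{Visco-Energetic} ($\VE$) solutions were introduced by Minotti and Savar\'e \cite{MS}. They are the time-continuous limits of the scheme
\begin{equation}\label{scheme}
U^i\in\operatorname*{Argmin}_{y\in X}\big\{\cE(t_i,y)+\sd(U^{i-1},y)+\delta(U^{i-1},y)\big\}
\end{equation}
with a fixed viscous correction $\delta$. Their existence requires no property of the slope, and they have been applied to damage, plasticity and fracture \cite{Ro,DRST}.

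For $\delta=\frac\mu2\sd^2$, Rossi and Savar\'e \cite{RS} showed that $\VE$ solutions converge to Energetic solutions as $\mu\down0$ and to $\BV$ solutions as $\mu\up\infty$. Only the second limit concerns us. Their result on it, \cite[Thm.~2]{RS}, loses the robustness of the $\VE$ theory in three respects.
\begin{itemize}
\item[-] It assumes a chain rule, which forces the energy to be Lipschitz along every Lipschitz curve (see Section~\ref{ss:criteria}).
\item[-] It assumes that the slope is lower semicontinuous. This fails for the loaded bi-quadratic double well.
\item[-] A single finite, symmetric distance measures both dissipation and viscosity. This excludes $L^1$ dissipation with $L^2$ viscosity, as well as unidirectional processes.
\end{itemize}

To our knowledge, \cite[Thm.~2]{RS} is still the most general result on this limit. Two different norms are allowed in the vanishing-viscosity analysis of \cite{MRS16,MiRo} and in the discrete schemes of \cite{Kn}, and a unidirectional damage model is treated in \cite{KRZ}. In these works the energy balance comes from a chain rule, either assumed or derived from regularity of the energy. For systems with no rate-independent dissipation and $\lambda$-convex energy, conditions making the dissipation purely atomic were recently given in \cite{ARS}.

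\subsection{Main results}
We consider corrections $\delta_n=\psi_n(\varrho)$, where $\varrho$ is a second distance. The functions $\psi_n$ need only be $o(r)$ at the origin and blow up away from it.

\textbf{Theorem~\ref{th:1}} describes the limits of $\VE$ solutions with no chain rule. They are locally stable, and the $\BV$ energy balance can only fail through the jumps. When the energy is continuous on stable states, we compute the failure exactly. \textbf{Theorem~\ref{th:2}} gives a condition at the jumps under which the limit is a $\BV$ solution; under the same continuity, the condition is also necessary. This theorem contains \cite[Thm.~2]{RS} and removes the second and third restrictions above. \textbf{Theorem~\ref{th:3}} shows that, for continuous energies in the setting of \cite{RS}, the chain rule can be replaced by finiteness of the slope outside a countable set, and that countability is sharp. \textbf{Theorem~\ref{th:4}} passes to the limit directly in \eqref{scheme}, which gives existence of $\BV$ solutions in our setting.

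The proofs rest on two arguments. The lower energy estimate comes from a variant of Zygmund's monotonicity lemma \cite[Ch.~VI, \S7]{Saks}. A Dini-type argument is used for the same purpose in \cite[Lemma~6.2]{MS}, where a global stability condition is available; here stability is local and not uniform. For the jump costs we replace the reparameterization and the duality formula for the slope used in \cite{RS} by a descent lemma of Ekeland type (cf.\ \cite{Io}), combined with an approximation of curves by finite chains (cf.\ \cite{Ch}). This is why the $\psi_n$ need not be convex.

\paragraph{\bf Plan of the paper}
Section~\ref{s:2} fixes the setting and the solution concepts, and Section~\ref{s:3} states the results. Theorems~\ref{th:1} and~\ref{th:2} are proved in Section~\ref{s:4}, up to a lower semicontinuity theorem. That theorem and Theorem~\ref{th:4} are proved in Section~\ref{s:5}. Section~\ref{s:6} contains the criteria for our assumptions, the proof of Theorem~\ref{th:3}, and examples. Three lemmas are collected in the Appendix.

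\section{Preliminary results and the two solution concepts}\label{s:2}

Throughout, $T>0$ and $(X,\varrho)$ is a metric space, to which all topological notions refer. Completeness is not needed, so $X$ may be taken to be the domain of the energy. The dissipation $\sd:X\times X\to[0,\infty]$ is lower semicontinuous and satisfies
\[
\sd(x,y)=0\iff x=y,\qquad \sd(x,z)\le\sd(x,y)+\sd(y,z).
\]
It follows that, for every compact $K\subset X$,
\begin{equation}\label{modulus}
\omega_K(\eta):=\sup\{\varrho(x,y):x,y\in K,\ \sd(x,y)\le\eta\}\to0\quad\text{as }\eta\down0 .
\end{equation}
For a compact set $E\subset\R$ we write $E^-=\min E$ and $E^+=\max E$. The \emph{holes} of $E$ are the components $(I^-,I^+)$ of $[E^-,E^+]\setminus E$. We use the convention $0\cdot\infty=0$.

\subsection{Curves of bounded variation}
For $u:E\to X$, let $\Var_\sd(u,E)$ be the supremum of $\sum_j\sd(u(t_{j-1}),u(t_j))$ over $t_0<\dots<t_m$ in $E$. It is lower semicontinuous under pointwise convergence.

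Let $u:[0,T]\to K$ have finite variation, with $K$ compact, and set $V_u(t)=\Var_\sd(u,[0,t])$. By \eqref{modulus} the limits $u(t\pm)$ exist; we put $u(0-)=u(0)$ and $u(T+)=u(T)$. Lower semicontinuity gives $\sd(u(s),u(t-))\le V_u(t-)-V_u(s)$ for $s<t$, and the analogous bound on the right. Together with the triangle inequality, this yields
\[
V_u(t)-V_u(t-)=\sd(u(t-),u(t)),\qquad V_u(t+)-V_u(t)=\sd(u(t),u(t+)).
\]
Thus $u$ and $V_u$ have the same countable discontinuity set $\J_u$. Let $V_u^c$ be the continuous part of $V_u$. For a cost $\se(t,x,y)\ge\sd(x,y)$ with $\se(t,x,x)=0$, the \emph{augmented variation} is
\[
\Var_{\sd,\se}(u,[a,b]):=V_u^c(b)-V_u^c(a)+\sum_{a<t\le b}\se(t,u(t-),u(t))+\sum_{a\le t<b}\se(t,u(t),u(t+)).
\]
It is additive over adjacent intervals and dominates $\Var_\sd$.

\subsection{Basic assumptions on the energy}
Fix $\varphi:X\to[0,\infty)$ with $\varphi(y)\le\varphi(x)+\sd(x,y)$, and set $\cF=\cE+\varphi$. In \cite{RS}, $\varphi=\sd(x_o,\cdot)$ for a reference point $x_o$. We always assume the following.
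\begin{itemize}
\item[(A1)] The sets $\{\cF\le C\}\subset[0,T]\times X$ are compact, and $\cE$ is lower semicontinuous on them.
\item[(A2)] There are $\cP:[0,T]\times X\to\R$ and $C_P>0$ with $|\cP|\le C_P\cF$ such that each $\cE(\cdot,x)$ is Lipschitz, has derivative $\cP(\cdot,x)$ a.e., and satisfies
\[
\liminf_{s\up t}\frac{\cE(t,x)-\cE(s,x)}{t-s}\ge\cP(t,x)\qquad\text{for all }t\in(0,T].
\]
\end{itemize}
Gronwall's lemma gives $\cF(t,x)\le e^{C_PT}\cF(s,x)$ for all $s,t$. The \emph{sublevels} $K_C:=\{x:\cF(0,x)\le C\}$ are compact. On $[0,T]\times K_C$ the functions $\cE,\varphi,\cP$ are bounded and $\cE$ is lower semicontinuous.

We write $\BV([0,T];X)$ for the curves of finite variation with values in some sublevel. An \emph{arc} is a continuous curve $\teta:[0,1]\to X$ with values in some sublevel. We denote by $\ell(x,y)$ the infimum of $\Var_\sd(\teta,[0,1])$ over all arcs from $x$ to $y$.

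\subsection{Balanced Viscosity and Visco-Energetic solutions}
The \emph{viscous slope} is
\[
g(t,x):=\limsup_{y\to x}\frac{\big(\cE(t,x)-\cE(t,y)-\sd(x,y)\big)_+}{\varrho(x,y)},
\]
with $g=0$ at isolated points. If $\varrho=\sd$, then $g=(|\mathrm D\cE|-1)_+$. We fix a function $G$ such that
\begin{equation}\label{G}
0\le G\le g,\qquad G\text{ is lower semicontinuous on each }[0,T]\times K_C .
\end{equation}
One takes $G=g$ when $g$ has this property; the lower semicontinuous envelope of $g$ is always admissible. The \emph{stable sets} $\stab_C:=\{(t,x)\in[0,T]\times K_C:G(t,x)=0\}$ are compact.

For an arc $\teta$ and a weight $\gamma:X\to[0,\infty]$, set
\[
L_\gamma(\teta,[a,b]):=\sup\Big\{\sum_{j=1}^m\Big(\inf_{[r_{j-1},r_j]}\gamma\circ\teta\Big)\varrho(\teta(r_{j-1}),\teta(r_j)):\ a=r_0<\dots<r_m=b\Big\}.
\]
The sums increase under refinement, so $L_\gamma$ is additive. The \emph{viscous jump cost} is
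\[
\sv(t,x,y):=\inf\big\{\Var_\sd(\teta,[0,1])+L_{G(t,\cdot)}(\teta,[0,1]):\ \teta\text{ an arc from $x$ to $y$}\big\}.
\]
If $\varrho=\sd$, $\teta$ is absolutely continuous and $\gamma$ is lower semicontinuous, then $L_\gamma=\int\gamma(\teta)|\teta'|$, by \cite[Lemma~A.1]{RS} and truncation. So for $\varrho=\sd$ and $G=g$ we recover \eqref{v-intro}, with the infimum taken over curves of bounded energy.

\begin{definition}
A curve $u\in\BV([0,T];X)$ is \emph{locally stable} if $G(t,u(t))=0$ for all $t\notin\J_u$. It is a \emph{$\BV$ solution} if, in addition,
\[
\Def_u(t):=\cE(0,u(0))+\int_0^t\cP(s,u(s))\dd s-\cE(t,u(t))-\Var_{\sd,\sv}(u,[0,t])
\]
vanishes for every $t\in[0,T]$.
\end{definition}

A \emph{viscous correction} is a function $\psi:[0,\infty)\to[0,\infty]$ with $\psi(0)=0$ and $\psi(r)=o(r)$ as $r\down0$. Following \cite{MS}, we set $\delta=\psi(\varrho)$ and
\[
\cR(t,x):=\sup_{y\in X}\big\{\cE(t,x)-\cE(t,y)-\sd(x,y)-\delta(x,y)\big\}\ge0 .
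\]
Note that $\cR(t,x)=0$ implies $g(t,x)=G(t,x)=0$. A \emph{transition} is a continuous map $\teta:E\to X$ on a compact set $E\subset\R$. Its cost is
\[
\Trc(t,\teta,E):=\Var_\sd(\teta,E)+\sum_{\text{holes }I}\delta(\teta(I^-),\teta(I^+))+\sum_{s\in E\setminus\{E^+\}}\cR(t,\teta(s)),
\]
which is additive when $E$ is split at one of its points. We let $\sfc(t,x,y)$ be the infimum of $\Trc$ over transitions with $\teta(E^-)=x$ and $\teta(E^+)=y$.

\begin{definition}
A curve $u\in\BV([0,T];X)$ is a \emph{$\VE$ solution} for $\psi$ if $\cR(t,u(t))=0$ for all $t\notin\J_u$ and
\begin{equation}\label{VEbal}
\cE(t,u(t))+\Var_{\sd,\sfc}(u,[0,t])=\cE(0,u(0))+\int_0^t\cP(s,u(s))\dd s\quad\text{for all }t\in[0,T].
\end{equation}
\end{definition}
For the existence of $\VE$ solutions we refer to \cite[Thm.~3.9]{MS}; here they are taken as given.

\section{Main results}\label{s:3}

\subsection{The known result and our assumptions}
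By the \emph{metric setting} we mean that of \cite{RS}: $\varrho=\sd$ is a complete metric, $\varphi=\sd(x_o,\cdot)$, $G=g$, and (A1), (A2) hold. Condition (A2) follows from the power control of \cite[Sec.~2.2]{RS}. In this setting, \cite[Thm.~2]{RS} gives subsequential convergence of states and energies to those of a $\BV$ solution, for $\psi_n(r)=\frac{\mu_n}2r^2$ with $\mu_n\up\infty$, under two further hypotheses:
\begin{itemize}
\item[$(\mathrm E_3')$] along convergent sequences with bounded $\cF$ and bounded slope, $|\mathrm D\cE|$ is lower and $\cP$ is upper semicontinuous;
\item[$(\mathrm E_4)$] for every absolutely continuous $u:[0,T]\to X$, the map $t\mapsto\cE(t,u(t))$ is absolutely continuous, and $-\frac{\mathrm d}{\mathrm dt}\cE(t,u)+\cP(t,u)\le|u'|\,|\mathrm D\cE|(t,u)$ a.e.
\end{itemize}
We replace them by three conditions on the stable sets, required for every $C$.
\begin{itemize}
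\item[(A3)] $\cP$ is upper semicontinuous on $\stab_C$.
\item[(A4)] For every $\eps>0$, $\stab_C$ is a countable union of sets $\Sigma_j$ for which there are $\eta_j>0$ with
\[
\cE(s,x)\le\cE(s,y)+(1+\eps)\sd(x,y)\quad\text{if }(s,x),(t,y)\in\Sigma_j,\ s\le t,\ \sd(x,y)\le\eta_j .
\]
\item[(A5)] If $(t_k,x_k)\in\stab_C$, $t_k\to t$ and $\ell(x_k,x)\to0$, then $\limsup_k\cE(t_k,x_k)\le\cE(t,x)$.
\end{itemize}
Condition (A3) makes the power Borel measurable along locally stable curves. Condition (A4) is automatic in the metric setting. Condition (A5) holds if $\cE$ is continuous on the stable sets, and it cannot be omitted (Example~\ref{ex:step}).

\subsection{Main results: the limit of large viscous corrections}
We consider viscous corrections $\psi_n$ and initial data $u^0_n$ such that
\begin{gather}
\lim_{n\to\infty}\ \inf_{r\ge\eps}\psi_n(r)=\infty\quad\text{for every }\eps>0,\label{blowup}\\
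u_n^0\to u_0,\qquad\cE(0,u_n^0)\to\cE(0,u_0),\qquad\sup_n\cF(0,u^0_n)<\infty.\label{data}
\end{gather}
The objects associated with $\psi_n$ are denoted by $\delta_n,\cR_n,\Trc_n,\sfc_n$. The \emph{jump defect} of a curve $u$ is
\[
\Delta_u(t):=\Big(\cE(t,u(t-))-\cE(t,u(t+))-\sv(t,u(t-),u(t))-\sv(t,u(t),u(t+))\Big)_+ .
\]
It vanishes outside $\J_u$.

\begin{maintheorem}[The limit without a chain rule]\label{th:1}
Assume {\rm(A1)--(A5)}, \eqref{blowup} and \eqref{data}. Let $u_n$ be $\VE$ solutions for $\psi_n$ with $u_n(0)=u^0_n$. Then a subsequence converges pointwise on $[0,T]$. If $u$ is the pointwise limit of any subsequence, not relabeled, then $u\in\BV([0,T];X)$, $u(0)=u_0$, $u$ is locally stable, and the following hold.
\begin{enumerate}[\rm(1)]
\item $\Def_u\ge0$ on $[0,T]$, and $\Def_u(t)\le\sum_{r<t}\Delta_u(r)$ for all $t\notin\J_u$.
\item If $\cE$ is continuous on each $\stab_C$, then for all $t\notin\J_u$ we have $\cE(t,u_n(t))\to\cE(t,u(t))$ and
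\[
\cE(t,u(t))+\Var_{\sd,\sv}(u,[0,t])+\sum_{r<t}\Delta_u(r)=\cE(0,u_0)+\int_0^t\cP(s,u(s))\dd s .
\]
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Convergence to Balanced Viscosity solutions]\label{th:2}
In the situation of Theorem~\ref{th:1}, suppose that at every $t\in\J_u$
\begin{equation}\label{jump}
\begin{aligned}
\cE(t,u(t-))-\cE(t,u(t))&\le\sv(t,u(t-),u(t)),\\
\cE(t,u(t))-\cE(t,u(t+))&\le\sv(t,u(t),u(t+)).
\end{aligned}
\end{equation}
Then $u$ is a $\BV$ solution and, for every $t\in[0,T]$,
\[
\cE(t,u_n(t))\to\cE(t,u(t)),\qquad\Var_{\sd,\sfc_n}(u_n,[0,t])\to\Var_{\sd,\sv}(u,[0,t]).
\]
If $\cE$ is continuous on each $\stab_C$, then \eqref{jump} is also necessary for $u$ to be a $\BV$ solution.
\end{maintheorem}

Condition \eqref{jump} certainly holds if
\begin{equation}\label{F}\tag{F}
\cE(t,x)-\cE(t,y)\le\sv(t,x,y)\qquad\text{for all }t,x,y,
\end{equation}
an inequality at frozen time. Part (b) of the next result shows that Theorem~\ref{th:2} contains \cite[Thm.~2]{RS}. Condition \eqref{U} is a metric analogue of the uniform subdifferentiability used in \cite{MRS16}.

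\begin{proposition}\label{p:criteria}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}[\rm(a)]
\item In the metric setting, $(\mathrm E_3')$ implies \eqref{G}, {\rm(A3)} and {\rm(A4)}.
\item In the metric setting, $(\mathrm E_3')$ and $(\mathrm E_4)$ imply {\rm(A5)} and \eqref{F}, and $\sv$ is the cost \eqref{v-intro}.
\item Suppose that $G=g$ satisfies \eqref{G}, {\rm(A4)} holds, $\cE$ is continuous on each $[0,T]\times K_C$, and $\{x:g(t,x)=\infty\}$ is countable for every $t$. Then {\rm(A5)} and \eqref{F} hold.
\item Assume \eqref{G}. Suppose that for each $C$ there is a nondecreasing $\zeta$ with $\zeta(0+)=0$ such that
\begin{equation}\label{U}
\cE(t,x)-\cE(t,y)\le\big(1+\zeta(\sd(x,y))\big)\sd(x,y)+G(t,x)\varrho(x,y)
\end{equation}
for all $t$ and all $x,y\in K_C$ with $\sd(x,y)\le1$. Then {\rm(A4)}, {\rm(A5)} and \eqref{F} hold.
\end{enumerate}
\end{proposition}

\begin{maintheorem}[A sharp substitute for the chain rule]\label{th:3}
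Consider the metric setting.
\begin{enumerate}[\rm(1)]
\item Assume $(\mathrm E_3')$, that $\cE$ is continuous on each $[0,T]\times K_C$, and that $|\mathrm D\cE|(t,\cdot)$ is finite outside a countable set for every $t$. Then Theorems~\ref{th:1} and~\ref{th:2} apply, and every limit $u$ is a $\BV$ solution.
\item Let $Z\subset(0,1)$ be any uncountable compact set of Lebesgue measure zero. There is a continuous energy on $X=[0,1]$ satisfying $(\mathrm E_3')$, with slope infinite exactly on $Z$, and a stable initial datum from which $\VE$ solutions start for every $\mu>0$, but no $\BV$ solution does.
\end{enumerate}
\end{maintheorem}

For the last result we set
\[
\kappa_n(\eps):=\sup_{0<r\le\eps}\big(\eps r-\psi_n(r)\big)>0 .
\]
Take partitions $0=t_0<\dots<t_N=T$ of mesh $\tau_n\to0$, and solve \eqref{scheme} with $\delta=\delta_n$ and $U^0=u^0_n$. By (A1), minimizers exist if $\psi_n$ is lower semicontinuous. The \emph{discrete solution} is defined by $u_n=U^i$ on $[t_i,t_{i+1})$ and $u_n(T)=U^N$.

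\begin{maintheorem}[Joint limit]\label{th:4}
Assume {\rm(A1)--(A5)}, \eqref{blowup} and \eqref{data}. Suppose that $\cP$ is upper semicontinuous on each $[0,T]\times K_C$, and that $\tau_n/\kappa_n(\eps)\to0$ for every $\eps>0$. Then Theorems~\ref{th:1} and~\ref{th:2} hold for the discrete solutions, provided that in Theorem~\ref{th:1}{\rm(2)} we require continuity of $\cE$ on each $[0,T]\times K_C$. In particular, if \eqref{F} also holds, a $\BV$ solution starts from every $u_0\in X$.
\end{maintheorem}

For $\psi_n(r)=\frac{\mu_n}2r^2$ the conditions are $\mu_n\to\infty$ and $\mu_n\tau_n\to0$, which is the scaling of \cite{MRS12,MRS16}. If $\psi_n$ is $0$ on $[0,h_n]$ and $\infty$ elsewhere, they are $h_n\to0$ and $\tau_n/h_n\to0$. This gives a version of the local minimization scheme of \cite{EM,Kn} with prescribed time steps.

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{s:4}

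\subsection{A preliminary compactness result}
Set $W_n(t):=\Var_{\sd,\sfc_n}(u_n,[0,t])$. By a \emph{jump pair} of $u_n$ at time $t$ we mean $(u_n(t-),u_n(t))$ or $(u_n(t),u_n(t+))$.

\begin{proposition}\label{p:compact}
Assume {\rm(A1)}, {\rm(A2)}, {\rm(A4)} and \eqref{data}, and let $u_n$ satisfy \eqref{VEbal} with the cost $\sfc_n$. There are $M>0$ and a sublevel $K$ such that, for every $n$,
\begin{equation}\label{bounds}
\begin{gathered}
u_n([0,T])\subset K,\qquad W_n(T)\le M,\\
\text{at jump pairs of $u_n$, the infimum defining $\sfc_n$ can be restricted to transitions in $K$.}
\end{gathered}
\end{equation}
Along a subsequence, $u_n\to u$ and $W_n\to W$ pointwise, and $W-V_u$ is nondecreasing.
\end{proposition}

\begin{proof}
Since $\varphi(u_n(t))\le\varphi(u_n^0)+W_n(t)$, the balance \eqref{VEbal} gives
\[
\cF(t,u_n(t))\le\cF(0,u_n^0)+\int_0^t|\cP(s,u_n(s))|\dd s .
\]
By (A2) and Gronwall's lemma, all $u_n$ take values in one sublevel. Then \eqref{VEbal} bounds $W_n(T)$ by some $M$.

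Let $\teta:E\to X$ join a jump pair $(x,y)$ at time $t$, with cost at most $M+1$. Lemma~\ref{l:drop}, applied on $E\cap[s,E^+]$, gives $\cE(t,\teta(s))\le\cE(t,y)+M+1$. Moreover $\varphi(\teta(s))\le\varphi(x)+M+1$. Enlarging the sublevel, we obtain \eqref{bounds}.

By Helly's theorem we may assume $W_n\to W$. We may also assume that $u_n$ converges on a countable dense set containing $0$, $T$ and the discontinuities of $W$. At all other times $u_n(t)$ is a Cauchy sequence in $K$, because $\varrho(u_n(s),u_n(t))\le\omega_K(W_n(t)-W_n(s))$ for $s<t$. Finally, $\Var_\sd(u,[s,t])\le W(t)-W(s)$ by lower semicontinuity.
\end{proof}

The upper energy estimate will follow from the next theorem, proved in Section~\ref{s:5}.

\begin{theorem}\label{th:lsc}
Assume {\rm(A1)}, {\rm(A2)} and \eqref{blowup}. Let $u_n$ satisfy \eqref{bounds} and be either locally stable or piecewise constant with finitely many jumps. Let $\alpha_n\le\beta_n$ satisfy
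\[
\alpha_n\to a,\qquad\beta_n\to b,\qquad u_n(\alpha_n)\to x,\qquad u_n(\beta_n)\to y .
\]
Set $\gamma(z):=\min_{t\in[a,b]}G(t,z)$. Then there is an arc $\teta$ in $K$ from $x$ to $y$ with
\[
\Var_\sd(\teta,[0,1])+L_\gamma(\teta,[0,1])\le\liminf_{n\to\infty}\big(W_n(\beta_n)-W_n(\alpha_n)\big).
\]
\end{theorem}

\subsection{The lower energy estimate}
The following result takes the place of the chain rule.

\begin{proposition}\label{p:lower}
Assume {\rm(A1)--(A4)}. Let $u\in\BV([0,T];X)$ be locally stable, with $\Var_{\sd,\sv}(u,[0,T])<\infty$ and
\begin{equation}\label{leftusc}
\limsup_{s\up t,\ s\notin\J_u}\cE(s,u(s))\le\cE(t,u(t-))\qquad\text{for all }t\in(0,T].
\end{equation}
Then $\Def_u(b)\le\sum_{r<b}\Delta_u(r)$ for every $b\notin\J_u$.
\end{proposition}

\begin{proof}
We may assume that $b>0$ and that the sum is finite. For $t\in[0,b]$, put $p(t)=\cP(t,u(t))$ and
\[
\Lambda(t):=\Var_{\sd,\sv}(u,[0,t])+\sv(t,u(t),u(t+))+\sum_{r\le t}\Delta_u(r).
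\]
This function is nondecreasing, and the definition of $\Delta_u$ gives
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda(t)-\Lambda(s)&\ge\cE(t,u(t-))-\cE(t,u(t+))\qquad\text{for }s<t,\\
\Lambda(0)&\ge\cE(0,u(0))-\cE(0,u(0+)).
\end{aligned}
\end{equation}
Fix $\eps>0$. We apply Lemma~\ref{l:mono} on $[0,b]$ to
\[
f(t):=\cE(t,u(t+))+(1+\eps)\Lambda(t)-\int_0^t(p-\eps)\dd r .
\]

\emph{No downward jumps.} Lower semicontinuity of $\cE$ gives $f(t)\le\liminf_{s\down t}f(s)$. Because of this, $\limsup_{s\up t}f(s)$ may be computed along $s\notin\J_u$. By \eqref{leftusc} and \eqref{Lambda}, it is at most $f(t)$.

\emph{Countable decomposition.} Let $t\in(0,b]\setminus\J_u$. By (A3) and the continuity of $u$ at $t$, we have $\limsup_{s\to t,\,s\notin\J_u}p(s)\le p(t)$. Together with (A2), this gives an integer $k(t)\ge1$ such that
\begin{equation}\label{timeinc}
\cE(t,u(t))-\cE(s,u(t))\ge\big(p(t)-\tfrac\eps2\big)(t-s)\ge\int_s^t(p-\eps)\dd r\quad\text{if }0<t-s<\tfrac1{k(t)}.
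\end{equation}
Choose also $j(t)$ with $(t,u(t))\in\Sigma_{j(t)}$, as in (A4). We split $(0,b]\setminus\J_u$ into countably many pieces such that, on each piece, $k$ and $j$ are constant, the diameter is less than $1/k$, and $V_u$ oscillates by at most $\eta_j$. If $s<t$ lie in one piece, then (A4) and \eqref{timeinc} give
\begin{align*}
\cE(s,u(s))&\le\cE(s,u(t))+(1+\eps)\sd(u(s),u(t))\\
&\le\cE(t,u(t))-\int_s^t(p-\eps)\dd r+(1+\eps)(\Lambda(t)-\Lambda(s)).
\end{align*}
This says that $f(s)\le f(t)$. The countably many remaining points are taken as singletons.

Lemma~\ref{l:mono} and \eqref{Lambda} now give $f(b)\ge f(0)\ge\cE(0,u(0))$. We conclude by letting $\eps\down0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}
Proposition~\ref{p:compact} gives a convergent subsequence. Since every convergence assertion identifies its limit, we may extract further subsequences and assume $u_n\to u$ and $W_n\to W$. Let $N$ be the countable set $\J_u\cup\bigcup_n\J_{u_n}$.

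\emph{\textbf{Claim 1:} $u$ is locally stable, and for every $t$}
\begin{equation}\label{upper}
\limsup_{n\to\infty}\cE(t,u_n(t))+W(t)\le\cE(0,u_0)+\int_0^t\cP(s,u(s))\dd s .
\end{equation}
For $t\notin N$ the points $(t,u_n(t))$ lie in one closed set $\stab_C$, and hence so does $(t,u(t))$. By density the same holds at every $t\notin\J_u$. By (A3), $\limsup_n\cP(t,u_n(t))\le\cP(t,u(t))$ for $t\notin N$. Then \eqref{upper} follows from \eqref{VEbal}, \eqref{data} and Fatou's lemma.

\emph{\textbf{Claim 2:} for every $t$ and every $s<t$,}
\begin{gather}
W(t)-W(t-)\ge\sv(t,u(t-),u(t)),\qquad W(t+)-W(t)\ge\sv(t,u(t),u(t+)),\label{Wjumps}\\
W(t-)-W(s)\ge\ell(u(s),u(t-)).\label{Wlength}
\end{gather}
Here $W(0-)=0$ and $W(T+)=W(T)$. For $t>0$, choose $s_k\up t$ with $s_k<t$. Then choose $n_k\up\infty$ such that $u_{n_k}(s_k)\to u(t-)$ and $W_{n_k}(s_k)\to W(t-)$. Theorem~\ref{th:lsc} on the intervals $[s_k,t]$ gives the first inequality in \eqref{Wjumps}, and on $[s,s_k]$ it gives \eqref{Wlength}. The second inequality in \eqref{Wjumps} follows in the same way from $s_k\down t$.

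\emph{\textbf{Claim 3:} assertion {\rm(1)} holds.}
Since $W-V_u$ is nondecreasing, the continuous part of $W$ dominates $V_u^c$. Hence
\begin{equation}\label{Wdec}
W(t)\ge V_u^c(t)+\sum_{r<t}\big(W(r+)-W(r-)\big)+W(t)-W(t-)\ge\Var_{\sd,\sv}(u,[0,t]),
\end{equation}
where we used \eqref{Wjumps}. With \eqref{upper} and the lower semicontinuity of $\cE$, this gives $\Def_u\ge0$. By \eqref{Wlength}, $\ell(u(s),u(t-))\to0$ as $s\up t$. So (A5) yields \eqref{leftusc}, and Proposition~\ref{p:lower} applies.

\emph{\textbf{Claim 4:} assertion {\rm(2)} holds.}
Continuity on $\stab_C$ and \eqref{data} give $\cE(s,u_n(s))\to\cE(s,u(s))$ for $s\notin N$ and for $s=0$. For two such times $s<s'$, the balance \eqref{VEbal} implies
\[
\big|W(s')-W(s)-\cE(s,u(s))+\cE(s',u(s'))\big|\le(s'-s)\sup_{[0,T]\times K}|\cP| .
\]
Fix $r<T$. Let $s'\down r$ and $s\up r$, keeping $s=0$ if $r=0$. Using continuity again, we find
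\[
W(r+)-W(r-)=\cE(r,u(r-))-\cE(r,u(r+)).
\]
In view of \eqref{Wjumps}, this quantity equals $\sv(r,u(r-),u(r))+\sv(r,u(r),u(r+))+\Delta_u(r)$. So \eqref{Wdec} improves to
\[
W(t)\ge\Var_{\sd,\sv}(u,[0,t])+\sum_{r<t}\Delta_u(r).
\]
For $t\notin\J_u$, combine this with \eqref{upper} and assertion (1) to get
\[
\limsup_n\cE(t,u_n(t))\le\cE(t,u(t))+\Def_u(t)-\sum_{r<t}\Delta_u(r)\le\cE(t,u(t)).
\]
By lower semicontinuity the energies converge and both inequalities are equalities.\qed

\subsection{Proof of Theorem \ref{th:2}}
By \eqref{jump} we have $\Delta_u\equiv0$, so $\Def_u=0$ outside $\J_u$. Also $\Def_u(0)=0$. For $t\in\J_u$ with $t>0$, let $s\up t$ with $s\notin\J_u$ in the identity $\Def_u(s)=0$. By \eqref{leftusc} and \eqref{jump},
\[
\Def_u(t)\le\cE(t,u(t-))-\cE(t,u(t))-\sv(t,u(t-),u(t))\le0 .
\]
Thus $u$ is a $\BV$ solution, and \eqref{upper} reads
\[
\limsup_n\cE(t,u_n(t))+W(t)\le\cE(t,u(t))+\Var_{\sd,\sv}(u,[0,t]).
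\]
Lower semicontinuity of $\cE$ and \eqref{Wdec} give both convergences.

Conversely, let $u$ be a $\BV$ solution and let $\cE$ be continuous on the stable sets. Subtract the balances at $t$ and at $s\notin\J_u$, and let $s\to t$ from either side. This gives \eqref{jump} with equality.\qed

\section{Proof of Theorem \ref{th:lsc}}\label{s:5}

We first bound the $\VE$ costs from below by a cost on finite chains that does not depend on $n$. We then let the mesh of the chains tend to zero. By (A2) there is a sublevel $K'\supset K$ containing every $z$ such that $\cF(t,z)\le\cF(t,z')$ for some $t$ and some $z'\in K$.

\paragraph{\bf Step 1: regularized weights.}
For $\eps\in(0,1)$, let $I_\eps=[a-\eps,b+\eps]\cap[0,T]$. For $w\in K$, set
\[
m_\eps(w):=\inf\{G(t,z):t\in I_\eps,\ z\in K',\ \varrho(w,z)\le2\eps\},\qquad
\gamma_\eps(w):=\big(m_\eps(w)\wedge\eps^{-1}-\eps\big)_+ .
\]
By \eqref{G},
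\begin{equation}\label{gammalim}
\eps_k\down0,\quad w_k\to w\quad\Longrightarrow\quad\liminf_k\gamma_{\eps_k}(w_k)\ge\gamma(w).
\end{equation}
Suppose $\gamma_\eps(w)>0$. Then $m_\eps(w)>\gamma_\eps(w)\vee\eps$. Since $g\ge G$, Lemma~\ref{l:descent} gives
\begin{equation}\label{young}
\cR_n(t,z)+\psi_n(r)\ge(\gamma_\eps(w)\vee\eps)\,r\qquad\text{for }t\in I_\eps,\ z\in K,\ \varrho(w,z)\le\eps,\ 0\le r\le\eps .
\end{equation}
In particular, for these $t$ and $z$,
\begin{equation}\label{Rpos}
\cR_n(t,z)\ge\kappa_n(\eps)>0 .
\end{equation}

An \emph{$\eps$-chain} is a finite sequence $x_0,\dots,x_m$ in $K$ with $\varrho(x_{i-1},x_i)\le\eps$ for all $i$. Its cost is
\[
\sum_{i=1}^m\Big(\sd(x_{i-1},x_i)+\gamma_\eps(x_{i-1})\varrho(x_{i-1},x_i)\Big).
\]
Let $\sv_\eps(z,z')$ be the infimum of the costs of $\eps$-chains from $z$ to $z'$. It satisfies the triangle inequality. In the next two steps $\eps$ is fixed, and $n$ is so large that $[\alpha_n,\beta_n]\subset I_\eps$ and $\inf_{r\ge\eps}\psi_n(r)>M+1$.

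\paragraph{\bf Step 2: from transitions to chains.}
Let $t\in I_\eps$, and let $\teta:E\to K$ be a transition with $\Trc_n(t,\teta,E)\le M+1$. We show that
\begin{equation}\label{trc}
\sv_\eps(\teta(E^-),\teta(E^+))\le\Trc_n(t,\teta,E).
\end{equation}
By the choice of $n$, we have $\varrho(\teta(I^-),\teta(I^+))\le\eps$ for every hole $I$.

Let $B=\{s\in E\setminus\{E^+\}:\gamma_\eps(\teta(s))>0\}$. If $s\in B$, then \eqref{Rpos} and the continuity of $\teta$ give $\cR_n(t,\teta(s'))\ge\kappa_n(\eps)$ for all $s'\in E$ near $s$. The residuals are summable, so $B$ is finite and its points are isolated in $E$. Thus each $s\in B$ is the left endpoint of a hole $(s,s^+)$.

Take an $\eps$-fine subset of $E$, as defined in the Appendix, and add the points $s$ and $s^+$ for $s\in B$. The values of $\teta$ on this finite set form an $\eps$-chain. Its weight vanishes except on the steps from $s\in B$ to $s^+$. On such a step, \eqref{young} gives
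\[
\gamma_\eps(\teta(s))\,\varrho(\teta(s),\teta(s^+))\le\cR_n(t,\teta(s))+\delta_n(\teta(s),\teta(s^+)).
\]
Summing, we obtain \eqref{trc}. By \eqref{bounds}, it follows that $\sv_\eps\le\sfc_n(t,\cdot,\cdot)$ at every jump pair of $u_n$ with $t\in I_\eps$.

\paragraph{\bf Step 3: from solutions to chains.}
We show that
\begin{equation}\label{solchain}
\sv_\eps(u_n(\alpha_n),u_n(\beta_n))\le W_n(\beta_n)-W_n(\alpha_n).
\end{equation}
Choose $\eta>0$ with $\omega_K(\eta)\le\eps$. Choose a partition $\alpha_n=a_0<\dots<a_m=\beta_n$ such that
\[
d_j:=V_{u_n}(a_j-)-V_{u_n}(a_{j-1}+)\le\eta\qquad\text{for all }j .
\]
If $u_n$ is piecewise constant, we include its jump times, so that $u_n(a_{j-1}+)=u_n(a_j-)$. If $u_n$ is locally stable, then $u_n(a_{j-1}+)$ is a limit of stable states with times in $I_\eps$, so $\gamma_\eps(u_n(a_{j-1}+))=0$. In both cases the one-step chain gives $\sv_\eps(u_n(a_{j-1}+),u_n(a_j-))\le d_j$.

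By Step 2 and the triangle inequality, the left-hand side of \eqref{solchain} is at most
\[
\sum_{j=1}^m\Big(\sfc_n\big(a_{j-1},u_n(a_{j-1}),u_n(a_{j-1}+)\big)+d_j+\sfc_n\big(a_j,u_n(a_j-),u_n(a_j)\big)\Big).
\]
This sum does not exceed $\Var_{\sd,\sfc_n}(u_n,[\alpha_n,\beta_n])$, which proves \eqref{solchain}.

\paragraph{\bf Step 4: compactness of chains.}
Let $\lambda\le M$ be the lower limit in the statement, and let $\eps_k\down0$. By \eqref{solchain} and a diagonal choice of $n$, there are $\eps_k$-chains $(x^k_i)_{i=0}^{m_k}$, with $m_k\ge1$, such that $x_0^k\to x$, $x^k_{m_k}\to y$, and the $k$-th chain has cost at most $\lambda+1/k$. Put
\[
D_i^k=\sum_{j=1}^i\sd(x^k_{j-1},x^k_j),\qquad s_i^k=\frac{i/m_k+D_i^k}{1+D^k_{m_k}} .
\]
Define $\teta_k=x_i^k$ on $[s_i^k,s^k_{i+1})$ and $\teta_k(1)=x^k_{m_k}$. If $s\in[s_i^k,s^k_{i+1})$, $s'\ge s^k_j$ and $j>i$, then $\sd(x^k_{i+1},x^k_j)\le(M+2)(s'-s)$. Therefore
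\[
\varrho(\teta_k(s),\teta_k(s'))\le\eps_k+\omega_K\big((M+2)|s'-s|\big)\qquad\text{for all }s,s'\in[0,1].
\]
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to an arc $\teta$ in $K$ from $x$ to $y$.

\paragraph{\bf Step 5: conclusion.}
Fix $0=r_0<\dots<r_q=1$, and group the steps of the $k$-th chain according to the intervals $[r_{l-1},r_l]$. The triangle inequalities for $\sd$ and $\varrho$ give
\[
\lambda+\frac1k\ge\sum_{l=1}^q\Big(\sd(\teta_k(r_{l-1}),\teta_k(r_l))+\Big(\inf_{[r_{l-1},r_l]}\gamma_{\eps_k}\circ\teta_k\Big)\varrho(\teta_k(r_{l-1}),\teta_k(r_l))\Big).
\]
We let $k\to\infty$, using uniform convergence, \eqref{gammalim} and the lower semicontinuity of $\sd$. This bounds by $\lambda$ the same sum with $\teta$ and $\gamma$ in place of $\teta_k$ and $\gamma_{\eps_k}$. Both parts of that sum increase under refinement, so the supremum over partitions gives the theorem.\qed

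\medskip
\paragraph{\bf Proof of Theorem \ref{th:4}.}
By minimality, the two-point transition from $U^{i-1}$ to $U^i$ has cost
\[
\sd(U^{i-1},U^i)+\delta_n(U^{i-1},U^i)+\cR_n(t_i,U^{i-1})=\cE(t_i,U^{i-1})-\cE(t_i,U^i).
\]
By Lemma~\ref{l:drop} this equals $\sfc_n(t_i,U^{i-1},U^i)$. Hence $u_n$ satisfies \eqref{VEbal}, Proposition~\ref{p:compact} applies, and
\begin{equation}\label{sumR}
\sum_i\cR_n(t_i,U^{i-1})\le M .
\end{equation}
In Section~\ref{s:4}, stability of $u_n$ was used for four purposes. Theorem~\ref{th:lsc} covers piecewise constant curves. The convergence of the powers in Claim 1 and of the energies in Claim 4 follows from the present assumptions on $\cP$ and $\cE$. It remains to prove that $u$ is locally stable.

Suppose that $t\notin\J_u$ and $G(t,u(t))>0$. We use Step 1 with $a=b=t$. By \eqref{gammalim}, $\gamma_\eps(u(t))>0$ for some $\eps$. Choose a nondegenerate interval $H\subset[0,T]$, within distance $\eps/2$ of $t$, on which $\varrho(u(\cdot),u(t))\le\eps/2$. The sets $H_n=\{s\in H:\varrho(u_n(s),u(t))\le\eps\}$ satisfy $|H_n|\to|H|$.

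At least $|H_n|/\tau_n$ of the intervals $[t_{i-1},t_i)$ meet $H_n$. Once $\tau_n\le\eps/2$, \eqref{Rpos} gives $\cR_n(t_i,U^{i-1})\ge\kappa_n(\eps)$ for each of them. Then \eqref{sumR} yields $|H_n|\le M\tau_n/\kappa_n(\eps)\to0$, a contradiction.\qed

\section{Sufficient conditions and examples}\label{s:6}

\subsection{Proof of Proposition \ref{p:criteria}}\label{ss:criteria}
\emph{(a)} Conditions \eqref{G} and (A3) are immediate from $(\mathrm E_3')$. For (A4), take $\eta_j=1/j$, and let $\Sigma_j$ consist of those $(s,x)\in\stab_C$ such that $\cE(s,x)\le\cE(s,y)+(1+\eps)\sd(x,y)$ for all $y$ with $\sd(x,y)\le1/j$. These sets cover $\stab_C$, since $|\mathrm D\cE|\le1$ there.

\emph{(b)} By $(\mathrm E_4)$, every absolutely continuous curve lies in a sublevel, so $\sv$ is the cost \eqref{v-intro}. We claim that for all $t$ and $x$ there are $\eta,A>0$ with
\begin{equation}\label{lip}
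|\cE(t,y)-\cE(t,z)|\le A\,\ell(y,z)\qquad\text{if }\ell(x,y),\ell(x,z)\le\eta .
\end{equation}
Otherwise there are $y_k,z_k$ with $\ell(x,y_k),\ell(x,z_k)\le2^{-k}$ and
\[
e_k:=|\cE(t,y_k)-\cE(t,z_k)|>4^k\ell_k,\qquad\ell_k:=\ell(y_k,z_k)>0 .
\]
Choose integers $N_k$ with $2^{-k}\le N_k\ell_k\le3\cdot2^{-k}$. There is a loop of length at most $16\cdot2^{-k}$ that goes from $x$ to $y_k$, makes $N_k$ round trips between $y_k$ and $z_k$, and returns to $x$. Choose disjoint closed intervals $I_k\subset[0,T]$ so close to $t$ that, for $s\in I_k$, the values $\cE(s,y_k)$ and $\cE(s,z_k)$ are within $e_k/4$ of their values at time $t$.

Let $u$ run through the $k$-th loop with constant speed on $I_k$, and let $u=x$ elsewhere. Then $u$ is absolutely continuous. However, the variation of $\cE(\cdot,u(\cdot))$ on $I_k$ is at least $N_ke_k/2\ge2^{k-1}$. This contradicts $(\mathrm E_4)$ and proves \eqref{lip}.

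Now (A5) follows from \eqref{lip} and (A2). If $\teta$ is an arc of finite length, parameterized by arclength, then $h=\cE(t,\teta(\cdot))$ is Lipschitz by \eqref{lip}. Wherever $h$ is differentiable, $-h'\le|\mathrm D\cE|(t,\teta)$. Integration gives \eqref{F}.

\emph{(c)} Condition (A5) is clear. Let $\teta$ be an arc with finite cost at time $t$. Fix $\eps>0$, write $\gamma=g(t,\cdot)$, and set
\[
f(r)=\cE(t,\teta(r))+(1+\eps)\big(\Var_\sd(\teta,[0,r])+L_\gamma(\teta,[0,r])\big).
\]
This is the sum of a continuous function and a nondecreasing one. By Lemma~\ref{l:mono}, to prove \eqref{F} it suffices to cover $[0,1]$ by countably many sets on which $f$ is nondecreasing.

On $\{\gamma\circ\teta=0\}$ we use \eqref{cover} from the Appendix. The set $\{\gamma\circ\teta=\infty\}$ is a countable union of sets on which $\teta$ is constant. Finally, let $0<\gamma(\teta(r))<\infty$. By the definition and lower semicontinuity of $g$, there is $k$ such that, for $r<r'<r+1/k$,
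\begin{gather*}
\cE(t,\teta(r))-\cE(t,\teta(r'))\le\sd(\teta(r),\teta(r'))+\sqrt{1+\eps}\;\gamma(\teta(r))\,\varrho(\teta(r),\teta(r')),\\
\gamma(\teta(r))\le\sqrt{1+\eps}\,\inf_{[r,r']}\gamma\circ\teta .
\end{gather*}
Hence $f(r)\le f(r')$. We group these points according to $k$ and split each group into sets of diameter less than $1/k$.

\emph{(d)} Conditions (A4) and (A5) follow directly from \eqref{U}, since $\sd\le\ell$. For \eqref{F}, fix an arc $\teta$ of finite cost at time $t$. Write $h=\cE(t,\teta(\cdot))$, $\gamma=G(t,\teta(\cdot))$ and $L=L_{G(t,\cdot)}$. Since $V_\teta$ is continuous, it suffices to prove that, for every $\eps>0$,
\begin{equation}\label{greedy}
h(a)-h(b)\le(1+\zeta(\eta))\Var_\sd(\teta,[a,b])+(1+\eps)L(\teta,[a,b])
\end{equation}
whenever $\Var_\sd(\teta,[a,b])\le\eta\le1$.

Suppose first that $\gamma(a)<\infty$, and put $r_0=a$. As long as $r_k<b$ and $\gamma(r_k)>0$, let $r_{k+1}$ be the first point of $(r_k,b]$ where $\gamma\le\gamma(r_k)/(1+\eps)$, or $b$ if there is none. By continuity of $\teta$,
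\[
\gamma(r_k)\,\varrho(\teta(r_k),\teta(r_{k+1}))\le(1+\eps)L(\teta,[r_k,r_{k+1}]).
\]
Apply \eqref{U} to the first $k$ steps, and once more from $r_k$ to $b$. This gives \eqref{greedy} up to the error $\gamma(r_k)\varrho(\teta(r_k),\teta(b))$. The error vanishes if the construction stops at $r_k$, and it tends to zero if the construction never stops.

If $\gamma(a)=\infty$, let $[a,a']$ be the maximal subinterval of $[a,b]$ starting at $a$ on which $\teta$ is constant. We may assume $a'<b$. Since $L$ is finite, there are $a_k\down a'$ with $\gamma(a_k)<\infty$. We apply \eqref{greedy} on $[a_k,b]$ and use the lower semicontinuity of $h$.\qed

\subsection{Proof of Theorem \ref{th:3}}
Part (1) follows from Proposition~\ref{p:criteria}(a),(c).

For part (2), fix $0<a<\min Z$. Choose $r_k\down0$ with $r_k<a$ and $|\{\mathrm{dist}(\cdot,Z)<r_k\}|\le2^{-k}$, and put
\[
h(x):=\frac{2x}a+\sum_{k\ge1}\Big(1-\frac{\mathrm{dist}(x,Z)}{r_k}\Big)_+ .
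\]
Then $h:[0,1]\to[0,\infty]$ is continuous and integrable, and it is infinite exactly on $Z$. Also $h(0)=0$ and $h>1$ on $[a,1]$. Being compact and uncountable, $Z$ carries a nonatomic measure $\nu$ of mass $2$. With $T=2$ and a large constant $c$, define
\[
\cE(t,x):=c-\int_0^x(h(y)+t)\dd y-\nu([0,x]).
\]
This energy is continuous and nonincreasing in $x$, and $\cP(t,x)=-x$. Its slope is $h(x)+t$ for $x<1$ and $0$ at $x=1$. So (A1), (A2) and $(\mathrm E_3')$ hold, and $u_0=0$ is stable at $t=0$. Since $\cE$ and $\cP$ are continuous and $X$ is compact, $\VE$ solutions from $u_0$ exist for every $\mu>0$ by \cite[Thm.~3.3]{RS}.

Suppose that $u$ is a $\BV$ solution with $u(0)=0$. By local stability, all limits $u(t\pm)$ lie in $[0,a]\cup\{1\}$, and $u(t+)=1$ for $t\in(1,2)$. At $t:=\inf\{s:u(s+)=1\}$ we therefore have $x:=u(t-)\le a$ and $u(t+)=1$. The energy balance gives
\[
\cE(t,x)-\cE(t,u(t))=\sv(t,x,u(t)),\qquad\cE(t,u(t))-\cE(t,1)=\sv(t,u(t),1).
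\]
The first identity forces $u(t)\ge x$. Adding the two and estimating $\sv$ along segments, we get
\[
\int_x^1(h+t)\dd y+2\le\int_x^1\big((h+t)\vee1\big)\dd y\le\int_x^1(h+t)\dd y+1,
\]
a contradiction.\qed

\subsection{Examples}
In each example, $c$ is a constant large enough for (A2) to hold.

\begin{example}[Condition (A5) cannot be omitted]\label{ex:step}
In the metric setting, take $X=[-1,1]$, $T=2$ and
\[
\cE(t,x)=c+\tfrac12x^2-tx+2\cdot\mathbf 1_{\{x<0\}} .
\]
The slope is lower semicontinuous and $\cP$ is continuous, so (A1)--(A4) hold. Let $\psi(r)=\frac\mu2r^2$ with $\mu>3$, and put $t_\mu=1-2/\sqrt{1+\mu}$. Define $u_\mu=0$ on $(t_\mu,1]$ and $u_\mu(t)=t-1$ elsewhere. For $x=t-1<0\le y$,
\[
\cE(t,y)-\cE(t,x)+\sd(x,y)+\delta(x,y)=\tfrac{1+\mu}2(y-x)^2-2 .
\]
This identity and the convexity of $\frac12x^2-tx$ show that $\cR(t,u_\mu(t))=0$ for all $t$. They also show that the two-point transition at $t_\mu$ costs exactly the energy drop, so it is optimal by Lemma~\ref{l:drop}. Thus $u_\mu$ is a $\VE$ solution. Its limit as $\mu\up\infty$ is $u(t)=t-1$, which has no jumps, although $\Def_u(t)=2$ for $t\ge1$.
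\end{example}

\begin{example}[Slopes that are not lower semicontinuous]
Let $X=\R^m$, let $\varrho=\sd$ be Euclidean, and let $\varphi=0$. Take
\[
\cE(t,x)=c+W_1(x)-W_2(x)-f(t)\cdot x ,
\]
where the $W_i$ are finite and convex, $W_1-W_2$ grows at least quadratically, and $f$ is of class $C^1$. Set
\[
G(t,x)=\big(\min\{|\xi_1-\xi_2-f(t)|:\xi_i\in\partial W_i(x)\}-1\big)_+ .
\]
This function is lower semicontinuous. Replacing $W_2$ by a supporting affine function shows that $G\le g$. Conditions (A1)--(A3) and (A5) are clear.

For (A4), select minimizing $\xi_i$ at each stable point, and group the points so that $\xi_2$ varies by at most $\eps$ in each group. For $(s,x)$ and $(t,y)$ in one group, convexity gives
\[
\cE(s,x)-\cE(s,y)\le\big(\xi_1(s,x)-\xi_2(t,y)-f(s)\big)\cdot(x-y)\le(1+\eps)|x-y| .
\]
Along a Lipschitz curve, at a.e.\ point we have $(W_i\circ\teta)'=\xi_i\cdot\teta'$ for every $\xi_i\in\partial W_i(\teta)$. This gives \eqref{F}, so Theorems~\ref{th:2} and~\ref{th:4} apply.

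The class includes the double well $\frac12(x^2+1)-|x|$ on $\R$, which violates $(\mathrm E_3')$. Indeed, for $f=\frac12$ its slope is $\frac32$ at $x=0$ and tends to $\frac12$ as $x\up0$.
\end{example}

\begin{example}[Two norms and unidirectional dissipation]
Let $\Omega\subset\R^m$ be a bounded Lipschitz domain. Take $X=H^1(\Omega)$, $\varrho(x,y)=\|x-y\|_2$, $\varphi=0$ and $\sd(x,y)=\Psi(y-x)$. Here $\Psi:L^2(\Omega)\to[0,\infty]$ is convex, lower semicontinuous and positively $1$-homogeneous, with $\Psi(0)=0$ and $\Psi\ge c_0\|\cdot\|_1$ for some $c_0>0$. For instance, $\Psi(z)=\|z\|_1$ if $z\ge0$ and $\Psi(z)=\infty$ otherwise. Let
\[
\cE(t,x)=c+\int_\Omega\Big(\tfrac12|\nabla x|^2+W(x)-f(t)x\Big),\qquad f\in C^1([0,T];L^2(\Omega)).
\]
We assume that $W(r)+\frac\lambda2r^2$ is convex for some $\lambda\ge0$. We also assume $c_1r^2-c_2\le W(r)\le c_2(1+|r|^p)$, with $c_1>0$ and $p\ge2$ such that $H^1\subset L^p$ compactly. Then (A1) and (A2) hold and $\cP$ is continuous.

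If $\Psi(z)<\infty$, the function $s\mapsto\cE(t,x+sz)+s\Psi(z)+\frac{s^2}2(\lambda\|z\|_2^2-\|\nabla z\|_2^2)$ is convex on $[0,1]$. Hence
\begin{equation}\label{convex}
\cE(t,x)-\cE(t,x+z)-\Psi(z)\le g(t,x)\|z\|_2+\tfrac12\big(\lambda\|z\|_2^2-\|\nabla z\|_2^2\big).
\end{equation}
It follows that
\[
g(t,x)=\sup_{z\in H^1\setminus\{0\}}\frac{\big(\cE(t,x)-\cE(t,x+z)-\Psi(z)-\frac\lambda2\|z\|_2^2\big)_+}{\|z\|_2}.
\]
Each quotient is continuous on $[0,T]\times K_C$, because the terms quadratic in $\nabla x$ cancel. So $G=g$ satisfies \eqref{G}. Ehrling's inequality $\lambda\|z\|_2^2\le\|\nabla z\|_2^2+C\|z\|_1^2$ turns \eqref{convex} into \eqref{U}, with $\zeta$ linear.

Theorems~\ref{th:2} and~\ref{th:4} therefore apply in every space dimension. In particular, for $\delta_n=\frac{\mu_n}2\|\cdot\|_2^2$ with $\mu_n\up\infty$ and data as in \eqref{data}, any sequence of $\VE$ solutions has a subsequence converging to a $\BV$ solution.
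\end{example}

\appendix
\section{Auxiliary results}

The first lemma is a form of Zygmund's monotonicity criterion.

\begin{lemma}\label{l:mono}
Let $E\subset\R$ be compact, and let $f:E\to\R$ satisfy:
\begin{enumerate}[\rm(i)]
\item $\limsup_{s'\up s}f(s')\le f(s)\le\liminf_{s'\down s}f(s')$, each inequality being required when $s$ is an accumulation point of $E$ from that side;
\item $f(I^-)\le f(I^+)$ for every hole $I$;
\item $E$ is a countable union of sets on each of which $f$ is nondecreasing.
\end{enumerate}
Then $f(E^-)\le f(E^+)$.
\end{lemma}

\begin{proof}
Suppose not. For $f(E^+)<y<f(E^-)$, let $s_y=\inf\{s\in E:f(s)\le y\}$. By (i), $f(s_y)\le y$. Hence $s_y>E^-$, and $f>y$ on $E\cap[E^-,s_y)$. By (ii), $s_y$ is not the right endpoint of a hole, so (i) gives $f(s_y)=y$. Thus $f$ is strictly decreasing on the uncountable set of the points $s_y$. Two of these points lie in the same set from (iii), a contradiction.
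\end{proof}

The second lemma is the classical descent argument behind Ekeland's principle. We include the proof because two distances are involved.

\begin{lemma}\label{l:descent}
Assume {\rm(A1)}, and let $\sigma,r>0$. Suppose that $g(t,z)>\sigma$ for all $z$ with $\varrho(x,z)<r$ and $\cF(t,z)\le\cF(t,x)$. Then, for every viscous correction $\psi$,
\[
\cR(t,x)+\psi(r)\ge\sigma r .
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=\cE(t,z)+\sd(x,z)+\sigma\varrho(x,z)$. The inequality $\Phi(z)\le\Phi(x)$ implies $\cF(t,z)\le\cF(t,x)$. So by (A1), $\Phi$ attains its minimum over $\{\varrho(x,\cdot)\le r\}$ at a point $z$ with $\cF(t,z)\le\cF(t,x)$.

Suppose $\varrho(x,z)<r$. Then minimality and the triangle inequalities give
\[
\cE(t,z)-\cE(t,y)\le\sd(z,y)+\sigma\varrho(z,y)\qquad\text{for $y$ near $z$}.
\]
This means $g(t,z)\le\sigma$, which is excluded. Hence $\varrho(x,z)=r$ and $\cE(t,x)-\cE(t,z)-\sd(x,z)\ge\sigma r$. Testing the definition of $\cR$ with $z$ concludes the proof.
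\end{proof}

We record two facts about a transition $\teta:E\to X$. Call a finite set $P\subset E$ containing $E^\pm$ \emph{$\eps$-fine} if any two consecutive points of $P$ either bound a hole, or enclose a part of $E$ whose image has diameter at most $\eps$. Such sets exist by uniform continuity: cover $[E^-,E^+]$ by finitely many short closed intervals, and take the extreme points of $E$ in each. An $\eps$-fine set remains $\eps$-fine when points of $E$ are added.

Next, assume (A4), and let $\teta$ have finite variation and values in a sublevel. For fixed $t$ and $\eps$,
\begin{equation}\label{cover}
\begin{gathered}
\{s\in E:G(t,\teta(s))=0\}\text{ is a countable union of sets on each of which}\\
s\mapsto\cE(t,\teta(s))+(1+\eps)\Var_\sd(\teta,E\cap[E^-,s])\text{ is nondecreasing.}
\end{gathered}
\end{equation}
To see this, split each set $\{s:(t,\teta(s))\in\Sigma_j\}$ into pieces on which the variation function oscillates by at most $\eta_j$.

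The last lemma is proved in \cite{MS} under the assumptions of that paper. We need it under (A4).

\begin{lemma}\label{l:drop}
Assume {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. For every viscous correction and every transition $\teta:E\to X$,
\[
\cE(t,\teta(E^-))-\cE(t,\teta(E^+))\le\Trc(t,\teta,E).
\]
\end{lemma}

\begin{proof}
We may assume that the cost is finite. Put $h(s)=\cE(t,\teta(s))$ and $A(s)=\Trc(t,\teta,E\cap[E^-,s])$. For $s'<s$ in $E$, the definition of $\cR$ gives
\begin{equation}\label{onestep}
h(s')-h(s)\le A(s)-A(s')+\psi\big(\varrho(\teta(s'),\teta(s))\big).
\end{equation}
If $(s',s)$ is a hole, the last term can be dropped, because it is already part of $A(s)-A(s')$.

Choose $r_0>0$ with $\psi\le1$ on $[0,r_0]$, and choose an $r_0$-fine set $P$. Comparing each point with the next point of $P$, we see from \eqref{onestep} that $h\le\max_Ph+A(E^+)+1$. Also $\varphi\circ\teta\le\varphi(\teta(E^-))+A(E^+)$. So $\teta$ takes values in a sublevel.

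We apply Lemma~\ref{l:mono} to $f=h+(1+\eps)A$. The right inequality in (i) follows from the lower semicontinuity of $h$. The left inequality in (i), as well as (ii), follows from \eqref{onestep}. For (iii), note that $\cR(t,\teta(s))>0$ for only countably many $s$. At all other points $G(t,\teta(s))=0$, and \eqref{cover} applies. Hence $f(E^-)\le f(E^+)$, and we let $\eps\down0$.
\end{proof}

\end{document}
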